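\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\def\oo#1{\mathrel{{}_{(#1)}}}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\gc}{gc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\def\dd{\mathfrak d}
\def\hh{\mathfrak h}
\def\nn{\mathfrak n}
\def\gl{\mathfrak{gl}}
\def\LL{\mathcal L}
\def\RR{\mathcal R}
\def\JJ{\mathcal J}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[The Ado theorem for conformal superalgebras]{The Ado theorem for finite Lie conformal superalgebras and pseudoalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite torsion-free Lie conformal superalgebra has a finite faithful representation. This solves the conformal Ado problem. In particular, it applies to the quadratic Lie conformal superalgebra of every finite-dimensional Gelfand--Dorfman superalgebra, special or not. The theorem holds for Lie pseudo-superalgebras over the universal enveloping algebra of any nonzero finite-dimensional Lie algebra, over any field of characteristic other than two. In characteristic zero the representation can be realized on a free module. Over an algebraically closed field of characteristic zero we also show that every finite torsion-free Lie conformal algebra embeds into the quadratic conformal algebra of a finite-dimensional special Gelfand--Dorfman algebra.
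\end{abstract}

\maketitle

\section{Introduction}

Lie conformal algebras were introduced in \cite{Kac} as an algebraic model for the singular part of the operator product expansion. Such an algebra is a module over $H=\Bbbk[\partial]$ whose bracket takes polynomial values, and it is called finite if it is finitely generated over $H$. The structure and representations of finite conformal algebras were studied in \cite{CK,DK}. Replacing $\Bbbk[\partial]$ by the universal enveloping algebra $U(\dd)$ of a finite-dimensional Lie algebra leads to Lie pseudoalgebras, whose theory was built in \cite{BDK}.

The analogue of a matrix Lie algebra in this setting is an algebra with a finite faithful representation (FFR), that is, a faithful representation on a finitely generated $H$-module. Torsion elements act as zero on every module, so an algebra with a FFR is torsion-free. The conformal Ado conjecture, recorded in \cite{Ro2005}, asserts the converse for finite Lie conformal algebras. The question for superalgebras is stated in \cite{KKP}. As in the classical case, the whole difficulty lies in the center. However, both the Levi theorem and the Poincar\'e--Birkhoff--Witt (PBW) property may fail for finite conformal algebras \cite{BKV,Ro2000}.

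The conjecture has been confirmed for several classes. Roitman \cite{Ro2005} constructed nilpotent associative envelopes of nilpotent Lie conformal algebras. Kolesnikov obtained a FFR for solvable algebras and for algebras with the PBW property \cite{Kol11}, and then for all algebras whose solvable radical splits \cite{Kol16}. Another class comes from Gelfand--Dorfman (GD) superalgebras, which correspond to quadratic Lie conformal superalgebras \cite{Xu}. Kolesnikov, Kozlov, and Panasenko \cite{KKP} found a FFR when the GD-superalgebra is finite-dimensional and special, i.e., embeds into a differential Poisson superalgebra. Associative envelopes for the special case were studied further in \cite{Koz}. To our knowledge, the conjecture remained open even for quadratic algebras.

In Section~\ref{sec:FFR} we prove the conjecture in full, and in a wider setting: a finite Lie pseudo-superalgebra over $U(\dd)$, $\dd\ne0$, has a FFR if and only if it is torsion-free (Theorem~\ref{thm:Ado}). The ground field may have any characteristic other than two. The proof uses no classification results and does not rely on the classical Ado theorem. Its main step is made in Section~\ref{sec:LocFin}: passing to the vectors that are locally finite under the annihilation algebra is an exact operation modulo torsion. Applied to the coadjoint module, this yields a finite-dimensional quotient of the annihilation algebra that detects the center.

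For conformal superalgebras the resulting module is automatically free, but for $\dim\dd>1$ it need not be. In Section~\ref{sec:Induced} we obtain a free module in characteristic zero (Theorem~\ref{thm:Free}), now using the structure theory of \cite{BDK}. In the non-graded case over an algebraically closed field, the algebra embeds into a direct sum of pseudoalgebras $W(\dd)\ltimes\Cur\gl_n$. It follows that, over such a field, the special quadratic conformal algebras of \cite{KKP} contain all finite torsion-free Lie conformal algebras as subalgebras.

\section{Conformal superalgebras and pseudoalgebras}\label{sec:Prelim}

Let $\Bbbk$ be a field with $\operatorname{char}\Bbbk\ne2$, let $\dd$ be a Lie algebra of finite dimension $N\ge1$, and let $H=U(\dd)$, with antipode $S$. The terms $H_{\le n}$ of the standard filtration have dimension $\binom{n+N}{N}$. The ring $H$ is a Noetherian domain with a skew field of fractions, so torsion and rank of $H$-modules are defined. A finite (that is, finitely generated) torsion-free $H$-module of rank $r$ contains a copy of $H^r$ and embeds into $H^r$ \cite[Section~2.1]{BDK}. A submodule $M'\subseteq M$ is {\em saturated} if $M/M'$ is torsion-free. The {\em saturation} of $M'$ is the preimage of the torsion of $M/M'$. Tensor products of modules over $\Bbbk$ carry the diagonal action.

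\begin{definition}[{cf.\ \cite{BDK}}]
A {\em Lie pseudo-superalgebra} is a $\mathbb Z_2$-graded $H$-module $L=L_0\oplus L_1$ with an even $(H\otimes H)$-linear map $L\otimes L\to(H\otimes H)\otimes_H L$, $a\otimes b\mapsto[a*b]$, such that
\begin{gather*}
[b*a]=-(-1)^{|a||b|}(\sigma\otimes_H\id)[a*b],\\
[[a*b]*c]=[a*[b*c]]-(-1)^{|a||b|}((\sigma\otimes\id)\otimes_H\id)[b*[a*c]],
\end{gather*}
where $\sigma$ is the flip of $H\otimes H$. An {\em $L$-module} is a graded $H$-module $M$ with an even $(H\otimes H)$-linear map $L\otimes M\to(H\otimes H)\otimes_H M$ satisfying the second identity for $c\in M$. If $L_1=0$, then $L$ is a {\em Lie pseudoalgebra}.
\end{definition}

One can always write
\begin{equation}\label{eq:action}
a*m=\sum_i(h_i\otimes1)\otimes_H m_i,
\end{equation}
and the tensor $\sum_i h_i\otimes m_i$ is uniquely determined. For $H=\Bbbk[\partial]$, the formula $a\oo\lambda m=\sum_ih_i(-\lambda)m_i$ turns these notions into Lie conformal superalgebras and their conformal modules. A representation on a free graded $H$-module of rank $n|m$ is the same as a homomorphism into the general pseudo-superalgebra $\gc_{n|m}$.

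\begin{example}[\cite{Xu,KKP}]\label{ex:GD}
Let $H=\Bbbk[\partial]$ and let $(V,\circ,[\cdot,\cdot])$ be a GD-superalgebra. Its quadratic Lie conformal superalgebra is $L(V)=H\otimes V$ with
\[
[a\oo\lambda b]=[a,b]+(-1)^{|a||b|}(\partial+\lambda)(b\circ a)+\lambda(a\circ b),\quad a,b\in V.
\]
One calls $V$ {\em special} if it embeds into a Poisson superalgebra with an even derivation $d$ so that $a\circ b=ad(b)$ and $[a,b]=\{a,b\}$.
\end{example}

From now on $L$ is finite, with homogeneous generators $a_1,\dots,a_r$ over $H$. The commutative algebra $X=H^*$ is an $H$-bimodule:
\[
\langle hx,f\rangle=\langle x,S(h)f\rangle,\qquad \langle xh,f\rangle=\langle x,fS(h)\rangle .
\]
Since $H$ is a domain, $hX=Xh=X$ for $h\ne0$. The {\em annihilation superalgebra} of $L$ is $\LL=X\otimes_HL$ with the bracket
\begin{equation}\label{eq:ann}
[x\otimes_Ha,y\otimes_Hb]=\sum_i(xf_i)(yg_i)\otimes_Hc_i,
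\quad\text{where } [a*b]=\sum_i(f_i\otimes g_i)\otimes_Hc_i .
\end{equation}
The Lie algebra $\dd$ acts on $\LL$ by derivations through the left action on $X$. Put $\LL^e=\dd\ltimes\LL$. For every $\ad\dd$-stable subspace $\mathcal K\subseteq\LL^e$ we have
\begin{equation}\label{eq:move}
\mathcal K H_{\le n}\subseteq H_{\le n}\mathcal K\quad\text{in }U(\LL^e).
\end{equation}

Let $X^{(n)}=(H_{\le n-1})^\perp$ and $\LL^{(n)}=\sum_iX^{(n)}\otimes_Ha_i$. A subspace of $\LL^e$ is {\em open} if it contains some $\LL^{(n)}$. Open subspaces have finite codimension. By \eqref{eq:ann} there is $s$ such that $[\LL^e,\LL^{(n)}]\subseteq\LL^{(n-s)}$ for all $n\ge s$. Hence, in any $\LL^e$-module, the vectors with open annihilator form a submodule. A module is {\em discrete} if all its vectors have this property.

\begin{proposition}[{\cite{CK}, \cite[Section~9]{BDK}}]\label{prop:dict}
In the notation of \eqref{eq:action}, the rule
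\[
(x\otimes_Ha)m=\sum_i\langle x,S(h_i)\rangle m_i
\]
identifies $L$-modules with discrete $\LL^e$-modules. An element $a\in L$ acts as zero if and only if $X\otimes_Ha$ does.
\end{proposition}

This is a formal translation, valid for superalgebras and in our range of characteristics. Discreteness says that the map $x\mapsto(x\otimes_Ha)m$ is given by an element of $H\otimes M$. Linearity of $a*m$ over $H\otimes H$ corresponds to the relations $xh\otimes_Ha=x\otimes_Hha$ and $[\partial,x\otimes_Ha]=\partial x\otimes_Ha$. Pairing the Jacobi identity with $x\otimes y$ gives \eqref{eq:ann}.

We shall use the following consequence of the finiteness of $L$ many times. For every subspace $W$ of an $L$-module,
\begin{equation}\label{eq:fin}
\dim W<\infty\quad\Longrightarrow\quad\dim\LL^eW<\infty .
\end{equation}

Let $L^\vee$ be the space of linear functionals on $\LL$ with open kernel. It is a discrete $\LL^e$-module under the coadjoint action. We identify it with $\Hom_H(L,H)$ by
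\[
\beta(x\otimes_Ha)=\langle x,S(\beta(a))\rangle,\qquad\text{so that}\quad (h\beta)(a)=\beta(a)S(h).
\]
The map $\beta\mapsto(S(\beta(a_i)))_i$ embeds $L^\vee$ into $H^r$, so $L^\vee$ is finite and torsion-free. Every linear functional on $L^\vee$ extends to $H^r$ and is therefore the evaluation at some element $\sum_ix_i\otimes_Ha_i$ of $\LL$. Consequently, for the pairing between $L^\vee$ and $\LL$,
\begin{equation}\label{eq:perp}
E^{\perp\perp}=E\quad\text{for every subspace }E\subseteq L^\vee .
\end{equation}

Let $M$ be an $L$-module. For $\mathcal K\subseteq\LL$, let $M^{\mathcal K}$ be the space of vectors killed by $\mathcal K$. Define the {\em coaction}
\[
\delta:M\to L^\vee\otimes M,\qquad \delta(m)=\sum_i\beta_i\otimes m_i\iff xm=\sum_i\beta_i(x)m_i\ \text{ for all }x\in\LL .
\]
Its kernel is $M^\LL$. The identity $x(ym)=y(xm)-[y,x]m$ shows that $\delta$ commutes with all even $y\in\LL^e$. In particular, $\delta$ is $H$-linear.

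The next statement is a form of a finiteness lemma from \cite{CK} and \cite[Section~10]{BDK}.

\begin{lemma}\label{lem:CK}
Let $A$ be a finite torsion-free $H$-module and let $B$ be any $H$-module. Then $A\otimes B$ is torsion-free. If $P\subseteq A\otimes B$ is a finite $H$-submodule and $W\subseteq A$ is a finite-dimensional subspace, then $\dim P\cap(W\otimes B)<\infty$.
\end{lemma}

\begin{proof}
We may assume that $A=H^k$ and $W=(H_{\le n})^k$. Consider the $H$-linear map $\theta$ from the free module $H\otimes(\Bbbk^k\otimes B)$ to $A\otimes B$ given by $\theta(h\otimes u)=hu$. It respects the filtrations of $H$ and $H^k$ and induces the identity on the associated graded spaces. So it is an isomorphism of filtered spaces, and $A\otimes B$ is free. As $P$ is finite, $P\subseteq\theta(H\otimes\Bbbk^k\otimes B')$ for a finite-dimensional $B'\subseteq B$. Hence $P\cap(W\otimes B)\subseteq\theta(H_{\le n}\otimes\Bbbk^k\otimes B')$.
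\end{proof}

\begin{corollary}\label{cor:tors}
For every $L$-module $M$, the quotient $M/M^\LL$ is torsion-free. In particular, $\LL$ kills the torsion of $M$, and the saturation of an $L$-submodule is an $L$-submodule. If $M'$ is an $L$-submodule with $M/M'$ torsion, then the representations of $L$ on $M$ and on $M'$ have the same kernel.
\end{corollary}

\begin{proof}
The coaction embeds $M/M^\LL$ into $L^\vee\otimes M$, which is torsion-free. For the last claim, apply this to the kernel $J$ of the representation on $M'$, with annihilation superalgebra $\JJ$. The module $M/M^\JJ$ is both torsion and torsion-free, so it is zero.
\end{proof}

\section{Locally finite submodules}\label{sec:LocFin}

In this section $L=L_0$ is a finite Lie pseudoalgebra, and ``module'' means a finite $L$-module. For a subalgebra $\hh\subseteq\LL^e$, let $F_\hh(M)$ be the sum of all finite-dimensional $\hh$-invariant subspaces of $M$. We call $M$ {\em $\hh$-finite} if $F_\hh(M)=M$.

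\begin{lemma}\label{lem:F}
{\rm(a)} The subspace $F_\hh(M)$ is a submodule of $M$.

{\rm(b)} A module is $\hh$-finite if and only if each element of $\hh$ acts on it locally finitely.

{\rm(c)} An extension of an $\hh$-finite module by an $\hh$-finite module is $\hh$-finite. In particular, $F_\hh(M/F_\hh(M))=0$.
\end{lemma}

\begin{proof}
(a) If $W$ is finite-dimensional and $\hh$-invariant, then so is $\LL^eW$, by \eqref{eq:fin}.

(b) The annihilator of a vector $m$ in $\hh$ is a subalgebra of finite codimension. Let $y_1,\dots,y_k$ span a complementary subspace. By the PBW theorem, $U(\hh)m=\Bbbk[y_1]\cdots\Bbbk[y_k]m$. This space is finite-dimensional if every $y_i$ is locally finite. The converse is clear.

(c) Local finiteness of a single operator is preserved under extensions, so (b) applies.
\end{proof}

By Lemma~\ref{lem:F}(a), the subspace
\[
\RR_\hh=F_\hh(L^\vee)^\perp\subseteq\LL
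\]
is an ideal of $\LL^e$.

\begin{lemma}\label{lem:R}
{\rm(a)} If $M$ is $\hh$-finite, then $\RR_\hh M=0$.

{\rm(b)} If $\RR_\hh M=0$, then $M/M^\LL$ is $\hh$-finite.

{\rm(c)} If $M$ is torsion-free and $\LL M\subseteq F_\hh(M)$, then $M/M^\LL$ is $\hh$-finite.
\end{lemma}

\begin{proof}
(a) Let $W\subseteq M$ be finite-dimensional and $\hh$-invariant. Its annihilator $\mathcal K$ in $\LL$ is open and $\ad\hh$-stable. So $\mathcal K^\perp\subseteq F_\hh(L^\vee)$, and $\RR_\hh\subseteq\mathcal K^{\perp\perp}=\mathcal K$.

(b) By \eqref{eq:perp}, $\delta(M)\subseteq F_\hh(L^\vee)\otimes M$. Thus $\delta(M)\simeq M/M^\LL$ is the union of the subspaces $\delta(M)\cap(W\otimes M)$, where $W\subseteq L^\vee$ is finite-dimensional and $\hh$-invariant. These subspaces are $\hh$-invariant, and they are finite-dimensional by Lemma~\ref{lem:CK}.

(c) Here $\delta(M)\subseteq L^\vee\otimes F_\hh(M)$. Argue as in (b) with the two tensor factors exchanged.
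\end{proof}

Write $F=F_\LL$ and $\RR=\RR_\LL$. Since $M^\LL$ is $\LL$-finite, Lemmas~\ref{lem:R} and~\ref{lem:F}(c) give
\begin{equation}\label{eq:FR}
F(M)=M^\RR\quad\text{for every module }M .
\end{equation}
The next lemma shows that $\RR$ cannot act locally finitely unless it acts trivially.

\begin{lemma}\label{lem:trace}
If $F(M)=0$, then $F_\RR(M)=0$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $M$ by $F_\RR(M)$, we may assume that $M\ne0$ is $\RR$-finite. Let $B=U(\RR)$. The Lie algebra $\LL^e$ acts on $B$ by derivations, and hence on the dual space $B^*$. For $\xi\in M^*$ and $m\in M$, define $f_{\xi,m}\in B^*$ by $f_{\xi,m}(b)=\xi(bm)$. Then
\begin{equation}\label{eq:coeff}
yf_{\xi,m}=f_{y\xi,m}+f_{\xi,ym},\quad y\in\LL^e,
\end{equation}
so these functionals span an $\LL^e$-submodule $C$ of $B^*$.

We claim that $C$ is a finite $L$-module. If $x\in\LL$ kills the finite-dimensional space $Bm$, then $xf_{\xi,m}=0$. So $C$ is discrete. Choose a finite-dimensional $B$-submodule $W$ with $M=HW$. The functionals $f_{\xi,w}$, $w\in W$, span a space $C_W$ of dimension at most $(\dim W)^2$. Applying \eqref{eq:coeff} with $y\in\dd$, we see by induction on $n$ that $f_{\xi,m}\in HC_W$ for all $\xi$ and all $m\in H_{\le n}W$. Thus $C=HC_W$.

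Let $U\subseteq M$ be a simple $B$-submodule, and let $\bar B$ be the image of $B$ in $\End U$. It is a finite-dimensional simple algebra, so it has a nonzero linear functional that vanishes on commutators. (In characteristic zero take the trace on $U$. In general, take the reduced trace followed by a nonzero functional on the center.) The pullback $\tau\in B^*$ of this functional is a sum of matrix coefficients of $U$. So $\tau\in C$, and $\RR\tau=0$. By \eqref{eq:FR} applied to $C$, the functional $\tau$ lies in a finite-dimensional $\LL$-invariant subspace $E\subseteq C$.

Consider the two-sided ideal
\[
Q=\{b\in B\mid f(BbB)=0\text{ for all }f\in E\}.
\]
It is stable under the derivations $\ad x$, $x\in\LL$, because $E$ is $\LL$-invariant. Its image in $\bar B$ is an ideal on which $\tau$ vanishes, so $QU=0$. Moreover, $E$ consists of matrix coefficients of some finite-dimensional $B$-submodule of $M$, and $Q$ contains the annihilator of that submodule. Therefore $\mathcal Q=\RR\cap Q$ is an ideal of $\LL$ which kills $U$ and contains $\RR\cap\LL^{(n)}$ for some $n$.

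Now $\RR/\mathcal Q$ is finite-dimensional. Every functional on it extends to a functional on $\LL$ vanishing on $\mathcal Q+\LL^{(n)}$. Hence $(\RR/\mathcal Q)^*\simeq\mathcal Q^\perp/\RR^\perp$. This is a finite-dimensional $\LL$-invariant subspace of $L^\vee/\RR^\perp=L^\vee/F(L^\vee)$, so it is zero by Lemma~\ref{lem:F}(c). Thus $\mathcal Q=\RR$ and $U\subseteq M^\RR=F(M)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:exact}
If $F(M)=0$ and $T=M/M'$ is a torsion-free quotient module, then $F(T)=0$.
\end{proposition}

\begin{proof}
The module $M$ is torsion-free by Corollary~\ref{cor:tors}. We use induction on the rank of $M'$, the case $M'=0$ being trivial. Let $M''$ be the saturation of a nonzero submodule of $M'$ of the least possible rank. It is enough to show that $F(M/M'')=0$, for then the induction hypothesis applies to $M/M''$. So we may assume that all nonzero submodules of $M'$ have the same rank as $M'$.

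Suppose that $F(T)\ne0$, and replace $M$ by the preimage of $F(T)$. Then $\RR M\subseteq M'$ by \eqref{eq:FR}, and the ranks $k$ of $M$ and $k'$ of $M'$ satisfy $k>k'$.

By Lemmas~\ref{lem:trace} and~\ref{lem:F}(b), some $x\in\RR$ is not locally finite on $M'$. In fact,
\begin{equation}\label{eq:nox}
F_{\Bbbk x}(M')=0 .
\end{equation}
Otherwise $M'/F_{\Bbbk x}(M')$ would be a torsion module, hence killed by $x$, and $M'$ would be $\Bbbk x$-finite by Lemma~\ref{lem:F}(c).

Let $W\subseteq M$ be the linear span of $k$ elements that are independent over $H$. Embed $M'$ into $H^{k'}$ as an $H$-module. By \eqref{eq:fin}, $\RR W\subseteq(H_{\le t})^{k'}$ for some $t$. Then \eqref{eq:move} gives
\[
xH_{\le n}W\subseteq H_{\le n}\RR W\subseteq(H_{\le n+t})^{k'} .
\]
For large $n$,
\[
\dim H_{\le n}W=k\binom{n+N}{N}>k'\binom{n+t+N}{N}.
\]
So $xm=0$ for some nonzero $m\in M$.

The subspace $\RR m\subseteq M'$ is finite-dimensional. It is also $x$-invariant, since $x(ym)=[x,y]m$ for $y\in\RR$. By \eqref{eq:nox}, $\RR m=0$. Hence $m\in M^\RR=F(M)=0$, a contradiction.
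\end{proof}

\section{Finite faithful representations}\label{sec:FFR}

We return to superalgebras. The even part $\LL_0$ of $\LL$ is the annihilation algebra of $L_0$, so Section~\ref{sec:LocFin} applies to any finite $L$-module regarded as an $L_0$-module. Let $Z=\{z\in L\mid[z*L]=0\}$ be the center of $L$.

\begin{lemma}\label{lem:ideal}
If $L$ is torsion-free, then $\LL$ has an open graded ideal $\mathcal I$ such that $X\otimes_Hz\not\subseteq\mathcal I$ for every nonzero $z\in Z$.
\end{lemma}

\begin{proof}
Let $G=F_{\LL_0}(L^\vee)$. It is a graded $H$-submodule of $L^\vee$. Fix a nonzero $z\in Z$ and put $K=\{\beta\in L^\vee\mid\beta(z)=0\}$. Since $X\otimes_Hz$ is central in $\LL$, the $H$-submodule $K$ contains $\LL_0L^\vee$. Since $L$ embeds into a free module, $K\ne L^\vee$. The map $\beta\mapsto S(\beta(z))$ embeds $L^\vee/K$ into $H$. Thus $L^\vee/K$ is a nonzero torsion-free module with trivial action of $\LL_0$. As $F_{\LL_0}(L^\vee/G)=0$, Proposition~\ref{prop:exact} shows that $L^\vee/K$ cannot be a quotient of $L^\vee/G$. So $G\not\subseteq K$.

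Choose a finite-dimensional graded $\LL_0$-invariant subspace $W$ with $G=HW$. By the above, for each nonzero $z\in Z$ there is $\beta\in W$ with $\beta(z)\ne0$.

The stabilizer of $W$ in $\LL$ is an open graded subalgebra containing $\LL_0$. So it has a complementary subspace with a finite basis of odd elements $y_1,\dots,y_k$. Ordering monomials as in the PBW theorem, we get
\[
U(\LL)W=\sum_{\varepsilon_i\in\{0,1\}}y_1^{\varepsilon_1}\cdots y_k^{\varepsilon_k}W,
\]
which is finite-dimensional. The ideal $\mathcal I=(U(\LL)W)^\perp$ has the required property.
\end{proof}

It remains to turn $\mathcal I$ into a representation. We do so with the cocycle $\ad\partial$. It plays the part of the term $\lambda(a\oo\lambda x)$ used to twist the adjoint action in \cite{Kol20,KKP}.

\begin{theorem}\label{thm:Ado}
Let $\operatorname{char}\Bbbk\ne2$, and let $H=U(\dd)$ with $1\le\dim\dd<\infty$. A finite Lie pseudo-superalgebra $L$ over $H$ has a finite faithful representation if and only if it is torsion-free. In that case the module can be chosen torsion-free.
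\end{theorem}

\begin{proof}
If $ha=0$ with $h\ne0$, then $X\otimes_Ha=Xh\otimes_Ha=0$, so $a$ acts as zero on every module. This proves necessity.

Let $L$ be torsion-free. Take $\mathcal I$ from Lemma~\ref{lem:ideal} and fix a nonzero $\partial\in\dd$. Let $\LL$ act on the finite-dimensional superspace $E=\LL/\mathcal I\oplus\Bbbk e$, with $e$ even, by
\[
y(u+\mathcal I)=[y,u]+\mathcal I,\qquad ye=[\partial,y]+\mathcal I,\qquad y,u\in\LL .
\]
This is a representation because $\ad\partial$ is an even derivation of $\LL$. Its kernel is open. Therefore the induced module
\[
M=U(\LL^e)\otimes_{U(\LL)}E\simeq H\otimes E
\]
is discrete. By Proposition~\ref{prop:dict}, it is an $L$-module, and it is free of finite rank over $H$.

Suppose $z\in L$ acts as zero on $L\oplus M$, where $L$ is the adjoint module. Then $z\in Z$, and for all $x\in X$
\[
0=(x\otimes_Hz)e=\partial x\otimes_Hz+\mathcal I .
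\]
Since $\partial X=X$, we obtain $X\otimes_Hz\subseteq\mathcal I$, whence $z=0$. So $L\oplus M$ is a finite faithful torsion-free module.
\end{proof}

Finite torsion-free modules over $\Bbbk[\partial]$ are free, so we obtain the conformal Ado theorem.

\begin{corollary}\label{cor:conformal}
Every finite torsion-free Lie conformal superalgebra embeds into some $\gc_{n|m}$, and hence into an associative conformal superalgebra. In particular, $L(V)$ has a FFR for every finite-dimensional GD-superalgebra~$V$.
\end{corollary}

\section{Induced modules}\label{sec:Induced}

In this section we replace the module of Theorem~\ref{thm:Ado} by a sum of induced modules. Until Theorem~\ref{thm:Free}, the field $\Bbbk$ is algebraically closed of characteristic zero, $L=L_0$, and all modules are finite.

Recall the pseudoalgebra of vector fields $W(\dd)=H\otimes\dd$ and the current pseudoalgebra $\Cur\mathfrak a=H\otimes\mathfrak a$ of a Lie algebra $\mathfrak a$ \cite{BDK}. The annihilation algebra of $W(\dd)\ltimes\Cur\mathfrak a$ is
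\[
\mathcal P=(X\otimes\dd)\ltimes(X\otimes\mathfrak a).
\]
Here $X\otimes\dd$ is the Lie algebra of all continuous derivations of $X\simeq\Bbbk[[t_1,\dots,t_N]]$, with $x\otimes\partial$ acting by $y\mapsto-x(y\partial)$. We need the following consequence of the classification of finite simple and semisimple Lie pseudoalgebras.

\begin{proposition}[{\cite[Section~13]{BDK}}]\label{prop:BDK}
A finite Lie pseudoalgebra with no nonzero abelian ideals embeds into a finite direct sum of pseudoalgebras $W(\dd)\ltimes\Cur\mathfrak a_i$ with $\dim\mathfrak a_i<\infty$.
\end{proposition}

\begin{definition}
A {\em complement} is an open subalgebra $\nn\subseteq\LL^e$ such that $\LL^e=\dd\oplus\nn$ as a linear space.
\end{definition}

For example, $\LL$ is a complement. A homomorphism of finite Lie pseudoalgebras induces a homomorphism of the algebras $\LL^e$, and the preimage of a complement is a complement.

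\begin{lemma}\label{lem:compl}
Let $\nn$ be a complement and let $M\ne0$ be a torsion-free module.

{\rm(a)} If $M$ is $\nn$-finite, then $\nn$ is the only complement with this property.

{\rm(b)} Suppose $M/M^\LL$ is $\nn$-finite, and either $M^\LL=0$ or $M^\LL\cap F_\nn(M)\ne0$. Then $M$ is $\nn$-finite.

{\rm(c)} The submodule $F_\nn(M)$ is saturated.
\end{lemma}

\begin{proof}
(a) Let $W$ be a finite-dimensional $\nn$-invariant subspace with $M=HW$. Put $M_{\le j}=H_{\le j}W$. Since $[\nn,\dd]\subseteq\dd+\nn$, induction shows that every $M_{\le j}$ is $\nn$-invariant. Suppose $y=\partial+y'$, with $\partial\in\dd$ and $y'\in\nn$, is locally finite on $M$. For $w\in W$ we have $y^jw\equiv\partial^jw\pmod{M_{\le j-1}}$. So a power of $\partial$ kills the $\gr H$-module $\gr M$, which is generated by $W$. If $\partial\ne0$, this gives $\dim M_{\le j}=O(j^{N-1})$, which is impossible for a nonzero torsion-free module. Hence $y\in\nn$. Thus any complement acting locally finitely on $M$ is contained in $\nn$, and so equals $\nn$.

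(b) The first case is trivial. In the second case, (a) applied to $M^\LL\cap F_\nn(M)$ gives $\nn=\LL$, and Lemma~\ref{lem:F}(c) applies.

(c) We may assume that $M/F_\nn(M)$ is torsion. Then $\LL M\subseteq F_\nn(M)$, so $M/M^\LL$ is $\nn$-finite by Lemma~\ref{lem:R}(c). Every nonzero submodule of $M$ meets $F_\nn(M)$, so $M$ is $\nn$-finite by (b).
\end{proof}

\begin{lemma}\label{lem:exist}
For every torsion-free module $M\ne0$ there is a complement $\nn$ with $F_\nn(M)\ne0$.
\end{lemma}

\begin{proof}
Passing to a submodule, we may assume that all nonzero submodules of $M$ have full rank. Passing to a quotient of $L$, we may assume that $M$ is faithful. The case $L=0$ is trivial.

Let $J$ be a nonzero ideal of $L$, and let $\JJ=X\otimes_HJ$. The algebra $\LL^e$ acts on $\JJ$ by \eqref{eq:ann} and the left action of $\dd$. This makes $J^\vee$ a torsion-free $L$-module. The submodule $M^\JJ$ is proper and saturated, so it is zero. Hence the coaction $\delta_J:M\to J^\vee\otimes M$ is an injective homomorphism of $\LL^e$-modules. By Lemma~\ref{lem:CK}, for every subalgebra $\hh\subseteq\LL^e$,
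\begin{equation}\label{eq:link}
\delta_J^{-1}\bigl(F_\hh(J^\vee)\otimes M\bigr)\subseteq F_\hh(M).
\end{equation}

{\em Case 1: $L$ has a nonzero abelian ideal $J$.} We use the standard argument with the stabilizer of a weight, cf.\ \cite{Bla}. The abelian Lie algebra $\JJ$ acts trivially on $J^\vee$. By \eqref{eq:link}, it acts locally finitely on $M$, and so has a common eigenvector $m\ne0$. Thus $\delta_J(m)=\chi\otimes m$ with $\chi\ne0$. Put $\nn=\{y\in\LL^e\mid y\chi=0\}$. This is an open subalgebra, and $m\in F_\nn(M)$ by \eqref{eq:link}. As $J^\vee$ is torsion-free, $\nn\cap\dd=0$. It remains to show that the codimension $k$ of $\nn$ in $\LL^e$ is at most $N$.

Let $y_1,\dots,y_k$ be a basis of $\LL^e$ modulo $\nn$. The functionals $y_i\chi$ are linearly independent, so there are $p_1,\dots,p_k\in\JJ$ with $(y_i\chi)(p_j)=1$ for $i=j$ and $0$ otherwise. Put $y^\alpha=y_1^{\alpha_1}\cdots y_k^{\alpha_k}$. Expanding $\delta_J(y^\alpha m)=y^\alpha(\chi\otimes m)$ by the Leibniz rule, we find
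\[
(p_j-\chi(p_j))\,y^\alpha m=\alpha_j\,y^{\alpha-e_j}m+\sum_{|\gamma|\le|\alpha|-2}c_\gamma y^\gamma m,\qquad c_\gamma\in\Bbbk,
\]
where $e_j$ is the $j$th unit vector. For a suitable $j$, this operator turns a nontrivial linear relation of degree $d\ge1$ among the vectors $y^\alpha m$ into a nontrivial relation of degree $d-1$. So these vectors are linearly independent.

Choose a finite-dimensional $W\ni m$ with $M=HW$, and choose $t\ge1$ with $\LL^eW\subseteq H_{\le t}W$. By \eqref{eq:move}, $y^\alpha m\in H_{\le t|\alpha|}W$. Therefore $\binom{n+k}{k}=O(n^N)$, and $k\le N$.

{\em Case 2: $L$ has no nonzero abelian ideals.} Take an embedding as in Proposition~\ref{prop:BDK} with the fewest summands. Let $P=W(\dd)\ltimes\Cur\mathfrak a$ be the first summand, and put $J=L\cap P$. By minimality, $J$ is a nonzero ideal of $L$.

For $\partial\in\dd$, let $\tilde\partial\in X\otimes\dd$ be the derivation $x\mapsto\partial x$ of $X$. Then $\partial$ acts on $\mathcal P$ as $\ad\tilde\partial$. So the action of $\mathcal P^e=\dd\ltimes\mathcal P$ on $\mathcal P$ factors through the homomorphism $\mathcal P^e\to\mathcal P$, $\partial+p\mapsto\tilde\partial+p$. The subalgebra $X^{(1)}\otimes\dd+X\otimes\mathfrak a$ of $\mathcal P$ is complementary to $\{\tilde\partial\mid\partial\in\dd\}$ and normalizes every $X^{(n)}\otimes(\dd\oplus\mathfrak a)$. Its preimage in $\mathcal P^e$ is therefore a complement that acts locally finitely on $P^\vee$. Let $\nn\subseteq\LL^e$ be the preimage of this complement under the projection $L\to P$.

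The restriction map $P^\vee\to J^\vee$ is a homomorphism of $L$-modules. Its cokernel is torsion, because any $H$-linear map $J\to H$ extends to $P$ after clearing denominators. By Lemma~\ref{lem:compl}(c), $J^\vee$ is $\nn$-finite. By \eqref{eq:link}, so is $M$.
\end{proof}

\begin{proposition}\label{prop:blocks}
For a torsion-free module $M$, the sum of the submodules $F_\nn(M)$ over all complements $\nn$ has full rank in $M$.
\end{proposition}

\begin{proof}
We first extend Proposition~\ref{prop:exact} to every complement $\nn$:
\begin{equation}\label{eq:exact2}
\text{if $M$ and $T=M/M'$ are torsion-free and $F_\nn(M)=0$, then $F_\nn(T)=0$.}
\end{equation}
Use induction on the rank of $M'$ as before. By Lemmas~\ref{lem:exist} and~\ref{lem:compl}(c), we may assume that $M'\ne0$ is $\nn'$-finite for some complement $\nn'$. Then $\nn'\ne\nn$. Suppose $F_\nn(T)\ne0$. Replacing $M$ by the preimage of $F_\nn(T)$, we may assume that $T\ne0$ is $\nn$-finite.

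Let $\tilde W\subseteq M$ be the preimage of a finite-dimensional $\nn$-invariant subspace of $T$. The ideal $\RR_{\nn'}$ kills $M'$ by Lemma~\ref{lem:R}(a). So $\RR_{\nn'}\tilde W$ is finite-dimensional and $\nn$-invariant, and hence zero. Thus $\RR_{\nn'}M=0$, and $M/M^\LL$ is $\nn'$-finite by Lemma~\ref{lem:R}(b).

If $M^\LL\ne0$, then $M^\LL\cap M'\ne0$, since otherwise $M^\LL$ would embed into $T$ and lie in $F_\nn(M)=0$. So $M$ is $\nn'$-finite by Lemma~\ref{lem:compl}(b). Then $T$ is both $\nn$-finite and $\nn'$-finite, contrary to Lemma~\ref{lem:compl}(a). This proves \eqref{eq:exact2}.

Now let $M$ be any torsion-free module, and let $T$ be its quotient by the saturation of $\sum_\nn F_\nn(M)$. For each $\nn$, the module $M/F_\nn(M)$ is torsion-free, has no nonzero $\nn$-finite submodules, and maps onto $T$. By \eqref{eq:exact2}, $F_\nn(T)=0$ for all $\nn$. So $T=0$ by Lemma~\ref{lem:exist}.
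\end{proof}

\begin{theorem}\label{thm:Free}
Let $\operatorname{char}\Bbbk=0$, and let $L$ be a finite torsion-free Lie pseudo-superalgebra over $H$.

{\rm(a)} $L$ has a faithful representation on a free $H$-module of finite rank, i.e., $L$ embeds into some $\gc_{n|m}$.

{\rm(b)} If $\Bbbk$ is algebraically closed and $L=L_0$, then $L$ embeds into a finite direct sum of pseudoalgebras $W(\dd)\ltimes\Cur\gl_{n_i}$.
\end{theorem}

\begin{proof}
(a) Assume first that $\Bbbk$ is algebraically closed. By Theorem~\ref{thm:Ado}, $L$ has a finite faithful torsion-free module $M$. Apply Proposition~\ref{prop:blocks} to $M$ as an $L_0$-module. We obtain finitely many complements $\nn_i\subseteq\dd\ltimes\LL_0$ and nonzero finite-dimensional graded $\nn_i$-invariant subspaces $W_i\subseteq M$ such that $\sum_iHW_i$ has full rank.

The stabilizer $\mathcal S_i$ of $W_i$ in $\LL^e$ is an open graded subalgebra containing $\nn_i$. It meets $\dd$ trivially because $M$ is torsion-free. So its even part is $\nn_i$. By the PBW theorem, the discrete module
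\[
V_i=U(\LL^e)\otimes_{U(\mathcal S_i)}W_i\simeq H\otimes{\textstyle\bigwedge}\bigl(\LL_1/(\mathcal S_i\cap\LL_1)\bigr)\otimes W_i
\]
is free of finite rank over $H$. The natural homomorphism $\bigoplus_iV_i\to M$ has torsion cokernel. Its image is faithful by Corollary~\ref{cor:tors}, so $\bigoplus_iV_i$ is faithful.

For an arbitrary $\Bbbk$ of characteristic zero, extend scalars to the algebraic closure. The algebra remains torsion-free, since it embeds into a free module. The action of $a_1,\dots,a_r$ on a basis of the free faithful module just constructed is defined over a finite extension $\Bbbk'$ of $\Bbbk$. Hence $L$ acts faithfully on a free $(\Bbbk'\otimes H)$-module of finite rank, which is also free of finite rank over $H$.

(b) Here we may take $M=M_0$, and then $V_i=H\otimes W_i$. Write $x\in\LL$ as $x'+x''$ with $x'\in\dd$ and $x''\in\nn_i$. Then
\[
x(1\otimes w)=x'\otimes w+1\otimes x''w,\quad w\in W_i .
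\]
Let $\partial_1,\dots,\partial_N$ be a basis of $\dd$. By Proposition~\ref{prop:dict} and the identity
\[
(f\otimes1)\otimes_H(\partial\otimes w)=(f\partial\otimes1+f\otimes\partial)\otimes_H(1\otimes w),
\]
every $a\in L$ acts by a formula
\[
a*(1\otimes w)=\sum_j(f_j\otimes\partial_j)\otimes_H(1\otimes w)+\sum_l(g_l\otimes1)\otimes_H(1\otimes A_lw)
\]
with $f_j,g_l\in H$ and $A_l\in\End W_i$. The operators of this form constitute the standard copy of $W(\dd)\ltimes\Cur\gl(W_i)$ in the general pseudoalgebra of $V_i$.
\end{proof}

\begin{corollary}
Over an algebraically closed field of characteristic zero, every finite torsion-free Lie conformal algebra embeds into $L(V)$ for some finite-dimensional special GD-algebra $V$.
\end{corollary}

\begin{proof}
Adjoin a Poisson central variable $v$ to the symmetric Poisson algebra of $\gl_n$, and let $d$ be the derivative with respect to $v$. The subspace $V_n=\Bbbk v\oplus\gl_n$ is a special GD-algebra whose only nonzero Novikov products are $v\circ v=v$ and $A\circ v=A$, $A\in\gl_n$. By Example~\ref{ex:GD}, in $L(V_n)$ we have
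\[
[v\oo\lambda v]=(\partial+2\lambda)v,\qquad[v\oo\lambda A]=(\partial+\lambda)A,\qquad[A\oo\lambda B]=[A,B].
\]
This is $W(\dd)\ltimes\Cur\gl_n$ for $\dim\dd=1$. Finite direct sums of special GD-algebras are special, so the claim follows from Theorem~\ref{thm:Free}(b).
\end{proof}

\end{document}
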